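\documentclass[11pt]{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cut}{\mathrm{Cut}}
\newcommand{\vol}{\,\mathrm{dvol}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\mm}{\mathfrak{m}}
\renewcommand{\phi}{\varphi}

\begin{document}
\begin{center}
{\LARGE\bf Small time limits of the Brownian bridge at the cut locus}
\vskip 0.5cm
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the Brownian bridge between two points of a complete Riemannian manifold as its lifetime goes to zero. By a theorem of Hsu, it converges in law when the metric is real analytic. We show that convergence can fail for smooth metrics, even with only two minimal geodesics and a metric arbitrarily close to that of the round sphere. We determine all the sets of measures that occur as sets of subsequential limits. We also prove that Hsu's theorem holds in a Denjoy--Carleman class if and only if the class is quasianalytic.
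\end{abstract}

\section{Introduction}

A Brownian particle that is forced to travel between two points in a very short time follows a shortest path. When the points are joined by several shortest paths, one wants to know with what probability each of them is chosen. This question goes together with the asymptotic analysis of the heat kernel at the cut locus, begun by Molchanov \cite{molchanov} and continued in \cite{asterisque}.

Let $M$ be a complete connected Riemannian manifold of dimension $n\geq2$, with distance $d$, and let $p_t$ be the kernel of $e^{t\Delta}$. Fix $x\neq y$ in $M$. We denote by $Q_t$ the law of the Brownian motion with generator $\Delta$, started at $x$ and conditioned to be at $y$ at time $t$. Time is rescaled to $[0,1]$, so that all the $Q_t$ are measures on the space $\Omega$ of continuous paths $[0,1]\to M$ from $x$ to $y$, with the uniform topology. The basic result is due to Hsu. Its first part follows from his large deviation principle.

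\begin{theorem}[see \cite{hsu}]\label{t:hsu}
Let $M$ be a complete Riemannian manifold and $x\neq y$ two of its points.
\begin{itemize}
\item[(i)] If $U\subset\Omega$ is an open set containing all minimal geodesics from $x$ to $y$, then $Q_t(U)\to1$ as $t\to0$.
\item[(ii)] If $M$ and its metric are real analytic, then $Q_t$ converges weakly as $t\to0$.
\end{itemize}
\end{theorem}

For a smooth metric, part (i) only says that every sequence $t_j\to0$ has a subsequence along which $Q_t$ converges to a measure on the minimal geodesics. To describe these measures, put $L=d(x,y)$ and
\[
D(x,y)=\{v\in T_xM:\ |v|=1,\ \exp_x(Lv)=y\}.
\]
We identify $v\in D(x,y)$ with the minimal geodesic $\gamma_v(s)=\exp_x(sLv)$, $s\in[0,1]$. Write $\PP(D)$ for the probability measures on a compact set $D$, with the weak topology. The \emph{limit set} of the bridge is
\[
\LL(x,y)=\{\mu\in\PP(D(x,y)):\ Q_{t_j}\to\mu\text{ for some sequence }t_j\to0\}.
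\]
Its elements also govern the logarithmic derivatives of the heat kernel.

\begin{theorem}[see \cite{neel-stroock,neel,neel-sacchelli}]\label{t:neel}
If $t_j\to0$ and $Q_{t_j}\to\mu$, then for every $Z\in T_yM$
\[
t_j\nabla_y\log p_{t_j}(x,y)\to-\frac12\int\dot\gamma_v(1)\ud\mu(v),\qquad
t_j^2\,\mathrm{Hess}_y\log p_{t_j}(x,y)(Z,Z)\to\frac14\mathrm{Var}_\mu\langle\dot\gamma_v(1),Z\rangle .
\]
\end{theorem}

The limit set is known to be a single point when no minimal geodesic is conjugate. More generally, this holds when the degeneracy of the exponential map has an analytic normal form, for instance of Morse--Bott type (see \cite{neel,neel-sacchelli}). Other degeneracies do occur. A.~Bella\"iche showed how to realize non-analytic ones, and C.~Bella\"iche discussed the resulting breakdown of the usual heat kernel expansions \cite{asterisque}; a detailed construction is in \cite{neel-sacchelli}. For this reason the general theory is formulated along subsequences. As far as we know, it has remained open whether subsequences are really needed, that is, whether analyticity can be removed from Theorem \ref{t:hsu}(ii).

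We show that it cannot, and we find all possible limit sets. Let $\sigma$ be the uniform probability measure on the unit sphere $S^{n-1}\subset\R^n$.

\begin{theorem}\label{t:main}
Let $n\geq2$, let $D\subset S^{n-1}$ be a nonempty compact set, and let $\CC\subset\PP(D)$. There exist a complete smooth Riemannian $n$-manifold $M$, points $x\neq y$ and an isometric identification $T_xM\simeq\R^n$ such that
\[
D(x,y)=D,\qquad \LL(x,y)=\CC,
\]
if and only if one of the following holds:
\begin{itemize}
\item[(a)] $\sigma(D)>0$, and $\CC$ consists of one measure, of the form $b\,\mathbf 1_D\,\sigma$ with $b$ smooth and positive on $S^{n-1}$;
\item[(b)] $\sigma(D)=0$, and $\CC$ is nonempty, compact and connected.
\end{itemize}
In case (b) such a metric exists on every connected $n$-manifold, and on $S^n$ it can be chosen arbitrarily $C^\infty$-close to the round metric.
\end{theorem}

For example, let $D$ have two points and take $\CC=\PP(D)$. We get an almost round sphere with exactly two minimal geodesics from $x$ to $y$. Along one sequence of lifetimes the bridge follows the first with probability tending to one, and along another it follows the second. Taking for $\CC$ a single point, we see that every probability measure whose support is $\sigma$-null is the limit of a Brownian bridge.

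Our second result identifies the property of analytic metrics that is responsible for convergence. The Denjoy--Carleman classes $C^{\mm}$, recalled in Section \ref{s:dc}, lie between the analytic and the smooth functions. Such a class is \emph{quasianalytic} if its germs are determined by their Taylor series.

\begin{theorem}\label{t:dc}
Let $n\geq 2$ and let $C^{\mm}$ be a Denjoy--Carleman class satisfying the standard assumptions (A1)--(A2) of Section \ref{s:dc}.
\begin{itemize}
\item[(i)] If $C^{\mm}$ is quasianalytic, then $Q_t$ converges weakly as $t\to0$, for every complete Riemannian manifold of class $C^{\mm}$ and all $x\neq y$.
\item[(ii)] Otherwise, every pair $(D,\CC)$ as in Theorem \ref{t:main}(b) is realized by a metric of class $C^{\mm}$ on $S^n$.
\end{itemize}
\end{theorem}

In particular, convergence fails in every Gevrey class of order greater than one. For the heat kernel we obtain the following.

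\begin{corollary}\label{c:log}
Let $n\geq2$ and let $C$ be a nonempty compact connected subset of the open unit ball of $\R^n$. There are a smooth metric on $S^n$, arbitrarily close to the round one, and points $x,y$ such that $C$ is the set of limit points, as $t\to0$, of
\[
\frac{2t}{d(x,y)}\nabla_y\log p_t(x,y)\in T_yS^n\simeq\R^n .
\]
There are also such a metric and a unit vector $Z$ for which the limit points of $t^2\,\mathrm{Hess}_y\log p_t(x,y)(Z,Z)$ fill the interval $[0,d^2(x,y)/4]$.
\end{corollary}

The proofs use Molchanov's observation that the midpoint of the bridge is distributed asymptotically as a Gibbs measure at temperature $t$, whose potential is the \emph{hinged energy function}. We build a potential with the required zero temperature behavior, and then a metric whose hinged energy can be computed exactly along the whole equator.

Potentials made of nested wells were used by van Enter and Ruszel \cite{vanenter} to obtain oscillation at zero temperature in spin systems. Lattice models with prescribed connected sets of limit measures are constructed in \cite{gayral}, and a non-convergent example for entropic optimal transport with a Lipschitz cost is given in \cite{gwozdz}. Zero temperature limits in finite dimension, including the case of a minimum set of positive measure, were studied by Hwang \cite{hwang}. The proof of Theorem \ref{t:dc}(i) follows the usual route of the analytic case, with the resolution of singularities of Bierstone and Milman \cite{bm}.

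\subsection{Structure of the paper}
Section \ref{s:prel} collects the tools. In Section \ref{s:hinged} we reduce the problem to Gibbs measures on the sphere of directions and deduce the necessity in Theorem \ref{t:main}, and in Section \ref{s:dc} we recall what we need about Denjoy--Carleman classes. Sections \ref{s:potential}--\ref{s:end} give the construction for Theorem \ref{t:main}, and Section \ref{s:log} applies it to the heat kernel. Theorem \ref{t:dc} is proved in Section \ref{s:proofdc}. Two elementary lemmas are proved in Appendix \ref{a:lemmas}.

\section{Preliminary material}\label{s:prel}

\subsection{Hinged energy function and limits of the bridge}\label{s:hinged}

In this subsection $M$ is a complete smooth Riemannian manifold and $x\neq y$ are fixed.

\medskip
\noindent{\bf Notation.} We identify the unit sphere of $T_xM$ with $S^{n-1}$ and write $D=D(x,y)$. For $v\in D$ we put $z_v=\gamma_v(1/2)$, and $\Gamma=\{z_v: v\in D\}$ is the set of midpoints. For a finite nonzero measure $m$ we denote by $[m]$ the probability measure proportional to it. Limit points of families indexed by $t$ are always taken as $t\to0$.

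\begin{definition}
The \emph{hinged energy function} of the pair $(x,y)$ is
\[
h(z)=\tfrac12d^2(x,z)+\tfrac12d^2(z,y),\qquad z\in M.
\]
\end{definition}

We use the following standard properties (see \cite{neel} or \cite[Section 2.1]{bj}). The minimum of $h$ is $L^2/4$, and it is attained exactly on $\Gamma$. A midpoint is interior to a minimal geodesic, so $\Gamma$ is disjoint from $\cut(x)\cup\cut(y)$. Hence $h$ is smooth near $\Gamma$, and $v\mapsto z_v$ is a homeomorphism from $D$ to $\Gamma$. Finally,
\begin{equation}\label{eq:radial}
h(\exp_x(rv))=\frac{L^2}4+\Big(r-\frac L2\Big)^2,\qquad v\in D,\quad 0\leq r\leq L.
\end{equation}

For $z\notin\cut(x)$ let $u_x(z)=|\det \mathrm d\exp_x|^{-1/2}$, where the differential is taken at the shortest vector that is mapped to $z$. This function is smooth and positive. Uniformly on compact subsets of $M\setminus\cut(x)$ one has
\begin{equation}\label{eq:mp}
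p_t(x,z)=(4\pi t)^{-n/2}e^{-d^2(x,z)/4t}\big(u_x(z)+O(t)\big),
\end{equation}
see \cite{molchanov,asterisque,neel-sacchelli}. The next proposition is known \cite{hsu,neel-sacchelli}, and we include its short proof.

\begin{proposition}\label{p:mid}
Let $N$ be a compact neighborhood of $\Gamma$ disjoint from $\cut(x)\cup\cut(y)$, and let
\[
\nu_t=\big[\mathbf 1_N\,e^{-h/t}u_xu_y\vol\big].
\]
Along any sequence $t_j\to0$, the measures $Q_{t_j}$ converge if and only if the $\nu_{t_j}$ do. The two limits correspond under $v\mapsto z_v$.
\end{proposition}

\begin{proof}
Let $F$ be bounded and continuous on $\Omega$, and let $\phi$ be continuous on $N$, with $\phi(z_v)=F(\gamma_v)$ for $v\in D$. By the Tietze theorem, either of the two functions can be prescribed. For $\eps>0$ the set
\[
\{\omega\in\Omega:\ \omega(1/2)\in\operatorname{int}N,\ |F(\omega)-\phi(\omega(1/2))|<\eps\}
\]
is open and contains all minimal geodesics. By Theorem \ref{t:hsu}(i), $\int F\ud Q_t$ differs by $o(1)$ from the expectation of $\phi(\omega(1/2))$ conditioned on $\omega(1/2)\in N$. By \eqref{eq:mp}, the conditional law of $\omega(1/2)$ has density proportional to
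\[
p_{t/2}(x,z)p_{t/2}(z,y)=(2\pi t)^{-n}e^{-h(z)/t}u_x(z)u_y(z)(1+O(t)).
\]
Thus $\int F\ud Q_t-\int\phi\ud\nu_t\to0$. All limit points of $\nu_t$ are carried by the minimum set $\Gamma$ of $h$, and the statement follows.
\end{proof}

By \eqref{eq:radial}, $h$ is nondegenerate in the direction of the geodesics, so this variable can be integrated out.

\begin{definition}
Let $N$ be as in Proposition \ref{p:mid}. \emph{Adapted coordinates} $(r,v)$ are given by a diffeomorphism, defined near $N$, that identifies $N$ with $I\times B$. Here $I$ is a compact interval and $B$ is a compact neighborhood of $D$ in $S^{n-1}$, and we require that:
\begin{itemize}
\item[(i)] $z_v=(L/2,v)$ for $v\in D$;
\item[(ii)] $\partial_r^2h\geq1$ on $N$;
\item[(iii)] for each $v\in B$, the function $h(\cdot,v)$ attains its minimum at an interior point $r(v)$ of $I$.
\end{itemize}
\end{definition}

Such coordinates always exist. Indeed, the compact set $\frac L2D$ lies in the open injectivity domain of $\exp_x$, so we can use polar coordinates $z=\exp_x(rv)$ near $\Gamma$. Take for $I$ a small interval centered at $L/2$. Then (ii) and (iii) follow from \eqref{eq:radial} when $B$ is small enough.

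In adapted coordinates write $u_xu_y\vol=a(r,v)\ud r\ud\sigma(v)$, and set
\begin{equation}\label{eq:fb}
f(v)=h(r(v),v)-\frac{L^2}4,\qquad b(v)=a(r(v),v)\sqrt{\frac{2\pi}{\partial_r^2h(r(v),v)}} .
\end{equation}
By the implicit function theorem these functions are smooth near $B$. Moreover $b>0$, $f\geq0$, and the zero set of $f$ in $B$ is $D$.

\begin{proposition}\label{p:reduce}
$\LL(x,y)$ is the set of limit points of $\mu_t=[\mathbf 1_B\,e^{-f/t}b\,\sigma]$.
\end{proposition}

\begin{proof}
The substitution $r=r(v)+s\sqrt t$ and Taylor's formula give
\[
\int_Ie^{-h(r,v)/t}a(r,v)\ud r=\sqrt t\,e^{-L^2/4t}e^{-f(v)/t}\big(b(v)+o(1)\big).
\]
The error is uniform in $v\in B$: by (ii) the rescaled integrand is at most a constant times $e^{-s^2/2}$, and $r(v)$ stays away from $\partial I$. Hence the $v$-marginal of $\nu_t$ is $(1+o(1))\mu_t$. The limit points of $\nu_t$ are carried by $\{L/2\}\times D$, so they are determined by their $v$-marginals. Now apply Proposition \ref{p:mid}.
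\end{proof}

\begin{corollary}\label{c:nec}
The pair $(D(x,y),\LL(x,y))$ satisfies (a) or (b) of Theorem \ref{t:main}.
\end{corollary}

\begin{proof}
The curve $t\mapsto\mu_t$ is continuous in the compact metrizable space $\PP(B)$. So
\[
\LL(x,y)=\bigcap_{T>0}\overline{\{\mu_t:0<t\leq T\}}
\]
is a decreasing intersection of nonempty compact connected sets, and it has the same three properties. If $\sigma(D)>0$, then $\mu_t\to[b\,\mathbf 1_D\,\sigma]$ by dominated convergence. The restriction of $b$ to $D$ extends to a smooth positive function on $S^{n-1}$.
\end{proof}

\subsection{Denjoy--Carleman classes}\label{s:dc}

Let $\mm=(m_k)_{k\geq0}$ be a sequence of positive numbers. A smooth function $\phi$ is of class $C^{\mm}$ if on each compact subset of its domain there are constants $C,A$ such that
\[
|\partial^\alpha\phi|\leq CA^{|\alpha|}\,|\alpha|!\,m_{|\alpha|}\qquad\text{for all multi-indices }\alpha.
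\]
The choice $m_k=1$ gives the analytic functions, and $m_k=(k!)^{s-1}$ gives the Gevrey class of order $s$.

\medskip
\noindent{\bf Assumptions.} We always suppose that:
\begin{itemize}
\item[(A1)] $1=m_0\leq m_1$, and $m_k^2\leq m_{k-1}m_{k+1}$ for $k\geq1$;
\item[(A2)] $\sup_{k\geq1}(m_{k+1}/m_k)^{1/k}<\infty$.
\end{itemize}
Then $C^{\mm}$ is an algebra that contains the analytic functions and is closed under differentiation and composition (see \cite{bm}). The inverse function theorem holds in $C^{\mm}$, and the flow of a $C^{\mm}$ vector field is of class $C^{\mm}$ \cite{komatsu1,komatsu2}. So it makes sense to speak of Riemannian manifolds of class $C^{\mm}$. By the Denjoy--Carleman theorem, the class is quasianalytic if and only if
\[
\sum_{k\geq1}\frac{m_{k-1}}{k\,m_k}=\infty .
\]
In that case one has resolution of singularities.

\begin{theorem}[see \cite{bm}]\label{t:bm}
Suppose that $C^{\mm}$ is quasianalytic. Let $H$ be a $C^{\mm}$ function on a $C^{\mm}$ manifold, not identically zero on any component, and let $\Gamma$ be a compact subset. Then there are a neighborhood $W$ of $\Gamma$ and a proper surjective $C^{\mm}$ map $\Pi:W'\to W$ with the following properties.
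\begin{itemize}
\item[(i)] $\Pi$ is a finite composition of blow-ups with smooth centers. In particular it is a diffeomorphism outside closed sets of measure zero.
\item[(ii)] Every point of $W'$ is the origin of a chart in which both $H\circ\Pi$ and the Jacobian determinant of $\Pi$ are monomials multiplied by nowhere vanishing functions.
\end{itemize}
\end{theorem}

In the opposite case there are cutoff functions, and they can all be taken in one Banach space.

\begin{lemma}\label{l:cutoff}
Suppose that $C^{\mm}$ is not quasianalytic. There is a constant $A$, depending only on $n\geq1$, with the following property. For every compact $E$ and open $V$ with $E\subset V\subset\R^n$, there is a smooth $\phi:\R^n\to[0,1]$ with $\phi=0$ on $E$, $\phi=1$ outside a compact subset of $V$, and
\[
\|\phi\|_{\mm}:=\sup_{\alpha}\sup_{\R^n}\frac{|\partial^\alpha\phi|}{A^{|\alpha|}\,|\alpha|!\,m_{|\alpha|}}<\infty .
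\]
\end{lemma}

The proof is in Appendix \ref{a:lemmas}.

\section{Proof of Theorem \ref{t:main}}\label{s:main}

By Corollary \ref{c:nec}, only the construction of examples remains. We first produce a potential on $S^{n-1}$ whose Gibbs measures have a given set of limit points. We then produce a metric for which a multiple of this potential is the function $f$ of \eqref{eq:fb}. A smooth function is called \emph{flat} on a set if it vanishes there with all its derivatives.

\subsection{Construction of the potential}\label{s:potential}

\begin{proposition}\label{p:potential}
Let $D\subset S^{n-1}$ be nonempty and compact with $\sigma(D)=0$, and let $\CC\subset\PP(D)$ be nonempty, compact and connected. Suppose that $C^{\mm}$ is not quasianalytic. Then there is a function $f\geq0$ of class $C^{\mm}$ on $S^{n-1}$, with zero set $D$ and flat on $D$, such that the set of limit points of $[e^{-f/t}\sigma]$ is $\CC$.
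\end{proposition}

\begin{proof}
We metrize $\PP(S^{n-1})$ by
\[
\delta(\mu,\nu)=\sup\Big\{\int\phi\ud(\mu-\nu):\ |\phi|\leq1,\ \mathrm{Lip}(\phi)\leq1\Big\}.
\]
This distance is at most $2$ and is convex in each argument. For a set $E$ of positive measure put $\sigma_E=[\mathbf 1_E\,\sigma]$. If $E\subset E'$, then
\begin{equation}\label{eq:tv}
\delta(\sigma_E,\sigma_{E'})\leq2\,\sigma(E'\setminus E)/\sigma(E).
\end{equation}

\emph{Step 1: a slow sequence in $\CC$.} Since $\CC$ is connected, any two of its points are joined by a finite chain in $\CC$ with steps shorter than $1/k$, for every $k$. Since $\CC$ is compact, from any starting point there is such a chain that is $1/k$-dense. Concatenating chains for $k=1,2,\dots$, we get a sequence $\alpha_1,\alpha_2,\dots$ in $\CC$ whose set of limit points is $\CC$ and which satisfies
\begin{equation}\label{eq:slow}
\delta(\alpha_{j-1},\alpha_j)\to0 .
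\end{equation}

\emph{Step 2: nested sets.} Put $E_0=S^{n-1}$. We construct compact sets $E_j$ and open sets $V_j$, for $j\geq1$, such that
\begin{gather}
D\subset\operatorname{int}E_j,\qquad E_j\subset V_j\subset E_{j-1}\cap\{v:\operatorname{dist}(v,D)<1/j\},\label{eq:nested}\\
\delta(\sigma_{E_j},\alpha_j)\leq2^{-j},\qquad \sigma(V_j\setminus E_j)\leq2^{-j}\sigma(E_j),\qquad\sigma(V_j)\leq2^{-j}\sigma(E_{j-1}).\label{eq:sizes}
\end{gather}
Suppose that $E_{j-1}$ is given. Since $\sigma(D)=0$, there is an open neighborhood $O$ of $D$, contained in the last set of \eqref{eq:nested}, with $\sigma(O)\leq2^{-j}\sigma(E_{j-1})$. Choose a finitely supported probability measure $\alpha$ with $\delta(\alpha,\alpha_j)<2^{-j}$, having masses $c_i>0$ at distinct points $v_i\in D$.

For small $\eta>0$, the closed balls with centers $v_i$ and measures $c_i\eta$ are disjoint and contained in $O$. Let $E$ be the union of these balls and of a compact neighborhood of $D$ in $O$ of measure at most $\eta^2$. By \eqref{eq:tv}, $\sigma_E\to\alpha$ as $\eta\to0$. We take $E_j=E$ for a small $\eta$, and then choose $V_j\subset O$ by outer regularity.

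\emph{Step 3: the function.} By Lemma \ref{l:cutoff} there are functions $\phi_j:\R^n\to[0,1]$ with $\|\phi_j\|_{\mm}<\infty$, equal to $0$ on $E_j$ and to $1$ on $S^{n-1}\setminus V_j$. Choose successively numbers $\tau_0>\tau_1>\cdots$, decreasing to $0$ so fast that
\begin{equation}\label{eq:tau}
\tau_{j-1}\|\phi_j\|_{\mm}\leq2^{-j},\qquad e^{-\tau_{j-1}/\tau_j}\leq2^{-j}\sigma(E_{j+1}),\qquad j\geq1.
\end{equation}
Define on $S^{n-1}$
\[
f=\sum_{j\geq1}(\tau_{j-1}-\tau_j)\,\phi_j .
\]
The series converges in the norm $\|\cdot\|_{\mm}$, so $f$ is of class $C^{\mm}$. Each term vanishes near $D$, so $f$ is flat on $D$.

On $E_j$ we have $\phi_i=0$ for $i\leq j$, whence $f\leq\tau_j$. Outside $V_j$ we have $\phi_i=1$ for $i\geq j$, whence $f\geq\tau_{j-1}$. Therefore the zero set of $f$ is $D$, and
\[
E_j\subset\{f\leq\tau\}\subset V_j\qquad\text{for }\tau_j\leq\tau<\tau_{j-1}.
\]
Together with \eqref{eq:tv} and \eqref{eq:sizes}, this gives
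\begin{equation}\label{eq:sublevel}
\delta\big(\sigma_{\{f\leq\tau\}},\alpha_j\big)\leq3\cdot2^{-j}\qquad\text{for }\tau_j\leq\tau<\tau_{j-1}.
\end{equation}

\emph{Step 4: the Gibbs measures.} Let $\mu_t=[e^{-f/t}\sigma]$ and $Z_t=\int e^{-f/t}\ud\sigma$. The identity $e^{-f/t}=t^{-1}\int_0^\infty\mathbf 1_{\{f\leq\tau\}}e^{-\tau/t}\ud\tau$ shows that
\begin{equation}\label{eq:mixture}
\mu_t=\int_0^\infty\sigma_{\{f\leq\tau\}}\ud P_t(\tau),\qquad \mathrm dP_t(\tau)=\frac{\sigma\{f\leq\tau\}}{Z_t}\,\frac{e^{-\tau/t}}t\ud\tau ,
\end{equation}
where $P_t$ is a probability measure. Let $j\geq2$ and $\tau_j\leq t\leq\tau_{j-1}$. Since $f\leq t$ on $E_j$, we have $Z_t\geq e^{-1}\sigma(E_j)$. Using \eqref{eq:sizes} and \eqref{eq:tau}, we get
\[
P_t\{\tau<\tau_j\}\leq\frac{e\,\sigma(V_{j+1})}{\sigma(E_j)}\leq e\,2^{-j-1},\qquad
P_t\{\tau\geq\tau_{j-2}\}\leq\frac{e\cdot e^{-\tau_{j-2}/\tau_{j-1}}}{\sigma(E_j)}\leq e\,2^{-j+1}.
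\]
For the remaining values of $\tau$ we use \eqref{eq:sublevel} with index $j$ or $j-1$. By \eqref{eq:mixture} and the convexity of $\delta$,
\[
\delta(\mu_t,\alpha_j)\leq\delta(\alpha_{j-1},\alpha_j)+20\cdot2^{-j}\qquad\text{for }\tau_j\leq t\leq\tau_{j-1}.
\]
By \eqref{eq:slow}, the right-hand side tends to zero. So $(\mu_t)$ and $(\alpha_j)$ have the same limit points.
\end{proof}

\subsection{Construction of the metric}\label{s:metric}

We start from a metric for which all geodesics leaving one pole meet at the other, in a prescribed correspondence. This construction is classical; compare \cite{gluck-singer} and \cite[Appendix C]{besse}.

Let $\psi_r$, $r\in[0,\pi]$, be a smooth family of diffeomorphisms of $S^{n-1}$, equal to the identity for $r\leq\pi/4$ and to a fixed map $\psi$ for $r\geq3\pi/4$. Let $J_r$ and $J$ be the Jacobians of $\psi_r$ and $\psi$ with respect to $\sigma$. On $S^n\subset\R\times\R^n$ put $x=(1,0)$ and $y=(-1,0)$, so that both tangent spaces are identified with $\R^n$. On the complement of these two points we use the coordinates
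\[
(r,v)\mapsto(\cos r,\ \sin r\;\psi_r(v)),\qquad 0<r<\pi,\quad v\in S^{n-1}.
\]
Let $k_r=\sin^2r\;\psi_r^*g_{S^{n-1}}$ and $g_0=\mathrm dr^2+k_r$. This metric is round near $x$ and $y$, so it is smooth on $S^n$. It is the round metric when $\psi_r\equiv\mathrm{id}$.

For $g_0$, the meridians $v=\text{const}$ are minimal geodesics from $x$ to $y$, and the point $(r,v)$ equals both $\exp_x(rv)$ and $\exp_y((\pi-r)\psi(v))$. The volume form is $c\,\sin^{n-1}r\,J_r\ud r\ud\sigma$, where $c$ is the volume of $S^{n-1}$. Therefore
\[
u_x^{-2}=\Big(\frac{\sin r}r\Big)^{n-1}J_r,\qquad u_y^{-2}=\Big(\frac{\sin r}{\pi-r}\Big)^{n-1}\frac{J_r}J,
\]
and
\begin{equation}\label{eq:amplitude}
u_xu_y\vol=c\,\big(r(\pi-r)\big)^{(n-1)/2}\sqrt{J(v)}\ud r\ud\sigma(v)\qquad\text{for }g_0 .
\end{equation}

\begin{proposition}\label{p:metric}
Let $f\geq0$ be a smooth function on $S^{n-1}$ with nonempty zero set $D$, flat on $D$. For small $\eps>0$ there are smooth metrics $g_\eps$ on $S^n$, converging to $g_0$ in $C^\infty$ as $\eps\to0$, such that:
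\begin{itemize}
\item[(i)] $d(x,y)=\pi$, $D(x,y)=D$, and the minimal geodesics are the meridians through $D$;
\item[(ii)] $\LL(x,y)$ is the set of limit points of $[e^{-f/t}\sqrt J\,\sigma]$.
\end{itemize}
If $\psi_r\equiv\mathrm{id}$ and $f$ belongs to a class $C^{\mm}$ that is not quasianalytic, then $g_\eps$ can be taken of class $C^{\mm}$.
\end{proposition}

\begin{proof}
Let $\chi:\R\to[0,1]$ be a smooth function, supported in $(\pi/4,3\pi/4)$ and equal to $1$ on $[\pi/3,2\pi/3]$. Put
\[
w=\sqrt{\pi^2+4\eps f}-\pi,\qquad q(r,v)=\chi(r)w(v),\qquad\rho=\pi-r+q .
\]
The function $w\geq0$ has zero set $D$ and is flat there. We choose the metric so that, near the equator, $r$ is the distance from $x$ and $\rho$ is the distance from $y$.

Write a covector as $s\ud r+\eta$ with $\eta\in T^*S^{n-1}$, and let $\langle\cdot,\cdot\rangle_r$ be the scalar product dual to $k_r$. Consider the quadratic form
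\[
G(s\ud r+\eta)=s^2+s\,\langle\mathrm d_vq,\eta\rangle_r+|\eta|_r^2 .
\]
Then $G(\mathrm dr)=1$. Since $\mathrm d\rho=-(1-\partial_rq)\ud r+\mathrm d_vq$, we also have
\[
\Lambda:=G(\mathrm d\rho)=(1-\partial_rq)^2+\partial_rq\,|\mathrm d_vq|_r^2 .
\]
In particular $\Lambda=1$ wherever $\chi'=0$. Let $g_\eps$ be the metric whose dual is $G$ on $\{r\leq\pi/2\}$ and $G/\Lambda$ on $\{r\geq\pi/2\}$. The two formulas agree for $\pi/3\leq r\leq2\pi/3$, and $g_\eps=g_0$ near the poles. So for small $\eps$ this is a smooth Riemannian metric, and $g_\eps\to g_0$ in $C^\infty$. We also take $\eps$ so small that $w<1/10$. For the last assertion of the proposition, choose $\chi$ of class $C^{\mm}$ by Lemma \ref{l:cutoff}; all the operations above preserve this class.

\emph{Distances.} For $g_\eps$ we have $|\mathrm dr|=1$ on $\{0<r<2\pi/3\}$. We also have $|\mathrm d\rho|=1$ on $\{0<\rho<2\pi/3\}$, because this set is contained in $\{r>\pi/3\}$. Thus $\min(r,2\pi/3)$ and $\min(\rho,2\pi/3)$ are $1$-Lipschitz, and they vanish only at $x$ and at $y$ respectively. Following their gradient lines down to the poles, we conclude that
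\[
d(x,\cdot)=r\ \text{ on }\{r<2\pi/3\},\qquad d(y,\cdot)=\rho\ \text{ on }\{\rho<2\pi/3\}.
\]
These gradient lines are minimal geodesics and extend past each point of the two open sets. Hence the sets are disjoint from $\cut(x)$ and $\cut(y)$ respectively. Both contain the band $N=\{|r-\pi/2|\leq1/5\}$, on which $\chi=1$.

Every path from $x$ to $y$ crosses the equator $\{r=\pi/2\}$, where $r+\rho=\pi+w$. So $d(x,y)=\pi$ and $\Gamma=\{\pi/2\}\times D$. For $v\in D$, the metrics $g_\eps$ and $g_0$ agree to infinite order along the meridian of $v$. This meridian is therefore a geodesic of length $\pi$ with initial velocity $v$. Since a minimal geodesic is determined by its midpoint, (i) follows.

\emph{The hinged energy.} On $N$ we have exactly
\[
h=\frac{r^2+(\pi-r+w)^2}2=\frac{\pi^2}4+\eps f(v)+\Big(r-\frac{\pi+w(v)}2\Big)^2 .
\]
So $(r,v)$ are adapted coordinates, with $B=S^{n-1}$. By Proposition \ref{p:reduce}, $\LL(x,y)$ is the set of limit points of $[e^{-\eps f/t}b\,\sigma]$, where $b$ is given by \eqref{eq:fb}.

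For $v\in D$, the numbers $u_x(z_v)$ and $u_y(z_v)$ are determined by the Jacobi fields along the meridian of $v$. Hence they are the same as for $g_0$, and so is the volume density at $z_v$. By \eqref{eq:amplitude}, the positive continuous function $b/\sqrt J$ is constant on $D$. All limit points are carried by $D$, so they do not change when $b$ is replaced by $\sqrt J$. The factor $\eps$ only rescales $t$. This proves (ii).
\end{proof}

\subsection{End of the proof}\label{s:end}

\emph{Case (a).} By Moser's theorem \cite{moser}, there is a diffeomorphism $\psi$ of $S^{n-1}$, smoothly isotopic to the identity, whose Jacobian $J$ is proportional to $b^2$. Take any smooth $f\geq0$ that has zero set $D$ and is flat on $D$. Then $[e^{-f/t}\sqrt J\,\sigma]\to[b\,\mathbf 1_D\,\sigma]$ by dominated convergence, and Proposition \ref{p:metric} gives the metric.

\emph{Case (b) on the sphere.} Take $\psi_r\equiv\mathrm{id}$, and let $f$ be given by Proposition \ref{p:potential}, for instance with $m_k=k!$. The metrics $g_\eps$ realize $(D,\CC)$ and converge to the round metric.

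\emph{Case (b) on an arbitrary connected manifold $M$.} Fix one of these metrics $g_\eps$. Choose $v_0\notin D$, and put $z_0=(\pi/2,v_0)$ and $\beta=w(v_0)>0$. Then $d(x,z_0)+d(z_0,y)=\pi+\beta$. Let $K$ be a small closed geodesic ball centered at $z_0$, of radius at most $\beta/4$.

Since $S^n\setminus\{z_0\}$ is diffeomorphic to $\R^n$, we may regard it as an open subset of $M$. With a partition of unity, choose a complete metric on $M$ that equals $g_\eps$ near the compact set $S^n\setminus\operatorname{int}K$. In either manifold, a path from $x$ to $y$ that leaves $S^n\setminus K$ has length at least $\pi+\beta/2$. To see this, consider its parts before the first and after the last visit to $\partial K$.

So the paths from $x$ to $y$ of length less than $\pi+\beta/2$ are the same in $M$ and in $S^n$. They include the minimal geodesics, and also the concatenations of minimal geodesics from $x$ to $z$ and from $z$ to $y$, for $z$ near $\Gamma$. Consequently the two manifolds have the same set $D(x,y)$, and the same functions $h,u_x,u_y$ near $\Gamma$. By Proposition \ref{p:mid} they have the same limit set. This completes the proof of Theorem \ref{t:main}. \qed

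\subsection{Logarithmic derivatives of the heat kernel}\label{s:log}

\begin{proof}[Proof of Corollary \ref{c:log}]
We use the metrics $g_\eps$ with $\psi_r\equiv\mathrm{id}$, for which $d(x,y)=\pi$ and $\dot\gamma_v(1)=-\pi v$. Every sequence of lifetimes tending to zero has a subsequence along which $Q_t$ converges. So, by Theorem \ref{t:neel}, the limit points of $\frac{2t}\pi\nabla_y\log p_t(x,y)$ are exactly the barycenters $\int v\ud\mu$ of the measures $\mu\in\LL(x,y)$.

Choose a finite set $D\subset S^{n-1}$ whose convex hull contains $C$. Let $\CC$ be the set of measures on $D$ with barycenter in $C$. It is compact, and the barycenter maps it onto the connected set $C$ with convex fibers. Hence $\CC$ is connected, and case (b) applies. This gives the first statement.

For the second, take $D=\{Z,-Z\}$ and $\CC=\PP(D)$. For the measure with masses $s$ and $1-s$, the second limit in Theorem \ref{t:neel} is $\pi^2s(1-s)$. These values fill $[0,\pi^2/4]$.
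\end{proof}

\section{Proof of Theorem \ref{t:dc}}\label{s:proofdc}

Part (ii) follows from Propositions \ref{p:potential} and \ref{p:metric}, with $\psi_r\equiv\mathrm{id}$. For part (i) we need the leading term of a Laplace integral with monomial phase. The statement is classical, and a proof for continuous data is given in Appendix \ref{a:lemmas}.

\begin{lemma}\label{l:monomial}
Let $a,b$ be multi-indices of length $n$, with $a\neq0$. Suppose that $\lambda=\min_{a_i>0}(b_i+1)/a_i$ is attained exactly for $i=1,\dots,k$. Write $\xi=(\zeta,\eta)\in\R^k\times\R^{n-k}$, and accordingly $a=(a',a'')$, $b=(b',b'')$. There is $c>0$ such that, for all continuous functions $\Phi$ and $U>0$ on $[0,1]^n$,
\[
\lim_{t\to0}\frac1{t^\lambda|\log t|^{k-1}}\int_{[0,1]^n}\Phi\,e^{-U\xi^a/t}\,\xi^b\ud\xi
=c\int_{[0,1]^{n-k}}\frac{\Phi(0,\eta)}{U(0,\eta)^{\lambda}}\,\eta^{b''-\lambda a''}\ud\eta .
\]
The limit is finite. It is positive if $\Phi\geq0$ and $\Phi(0)>0$.
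\end{lemma}

\begin{proof}[Proof of Theorem \ref{t:dc}(i)]
The geodesic spray is of class $C^{\mm}$. Hence so are $\exp_x$, $\exp_y$ and their local inverses. It follows that $H=h-L^2/4\geq0$ is of class $C^{\mm}$ near its zero set $\Gamma$. By \eqref{eq:radial}, it does not vanish identically near any point of $\Gamma$. Apply Theorem \ref{t:bm}, and take $N\subset W$ in Proposition \ref{p:mid}.

Cover the compact set $\Pi^{-1}(\Gamma)$ by the interiors of finitely many coordinate cubes $[-1,1]^n$ as in Theorem \ref{t:bm}(ii), centered at points of $\Pi^{-1}(\Gamma)$ and contained in $\Pi^{-1}(\operatorname{int}N)$. Choose continuous functions $\theta_i\geq0$, supported in these cubes and positive at their centers, with $\sum\theta_i=1$ near $\Pi^{-1}(\Gamma)$. On the compact set $\Pi^{-1}(N)\cap\operatorname{supp}(1-\sum\theta_i)$, the function $H\circ\Pi$ is bounded below by some $c_1>0$. So, for $\phi$ continuous on $N$, a change of variables gives
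\[
\int_N\phi\,e^{-H/t}u_xu_y\vol=\sum_i\int_{[-1,1]^n}(\phi\circ\Pi)\,A_i\,\exp\Big(-\frac{U_i\,|\xi^{a(i)}|}t\Big)\,|\xi^{b(i)}|\ud\xi+O(e^{-c_1/t}).
\]
Here $a(i)\neq0$, and the continuous functions $A_i\geq0$ and $U_i>0$ do not depend on $\phi$, with $A_i(0)>0$.

Apply Lemma \ref{l:monomial} in each orthant. The $i$-th integral equals
\[
t^{\lambda_i}|\log t|^{k_i-1}\big(\ell_i(\phi)+o(1)\big),
\]
where $\ell_i$ is a positive linear functional and $\ell_i(1)>0$. Among the indices with the smallest $\lambda_i$, let $\mathcal I$ be the set of those with the largest $k_i$. Then
\[
\int\phi\ud\nu_t\longrightarrow\frac{\sum_{i\in\mathcal I}\ell_i(\phi)}{\sum_{i\in\mathcal I}\ell_i(1)} .
\]
Thus $\nu_t$ converges weakly, and by Proposition \ref{p:mid} so does $Q_t$.
\end{proof}

\appendix
\section{Proof of Lemmas}\label{a:lemmas}

\begin{proof}[Proof of Lemma \ref{l:cutoff}]
We use \cite[Theorem 1.4.2]{hormander}. It states that if $d_1\geq d_2\geq\cdots>0$ and $\sum d_j<\operatorname{dist}(E,\R^n\setminus V)$, then there is a smooth function $\theta$ with values in $[0,1]$, compactly supported in $V$ and equal to $1$ on $E$, such that
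\[
|\partial^\alpha\theta|\leq A^{|\alpha|}/(d_1\cdots d_{|\alpha|}),
\]
where $A$ depends only on $n$.

The numbers $e_j=m_{j-1}/(j\,m_j)$ decrease by (A1). They are summable because the class is not quasianalytic. Put $d_j=\min(\eta,e_j)$. Then $\sum d_j\to0$ as $\eta\to0$, so the theorem applies for small $\eta>0$. Since $d_j=e_j$ for all but finitely many $j$, there is a constant $C_\eta$ such that
\[
\frac1{d_1\cdots d_k}\leq\frac{C_\eta}{e_1\cdots e_k}=C_\eta\,k!\,m_k\qquad\text{for all }k.
\]
Take $\phi=1-\theta$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:monomial}]
Put $T(t)=t^\lambda|\log t|^{k-1}$. For $\kappa>0$ and $0<\eps\leq1$ let
\[
I_\eps(\kappa,t)=\int_{[0,\eps]^k}e^{-\kappa\zeta^{a'}/t}\zeta^{b'}\ud\zeta .
\]
In the variables $y_i=-a_i\log\zeta_i$ we have $\zeta_i^{b_i}|\mathrm d\zeta_i|=a_i^{-1}e^{-\lambda y_i}|\mathrm dy_i|$, and the integrand depends only on $y=\sum y_i$. Substituting $s=\kappa e^{-y}/t$, we find
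\[
I_1(\kappa,t)=\frac{(t/\kappa)^\lambda}{(k-1)!\,a_1\cdots a_k}\int_0^{\kappa/t}e^{-s}s^{\lambda-1}\Big(\log\frac\kappa{ts}\Big)^{k-1}\ud s .
\]
Hence $I_1(\kappa,t)/T(t)\to c\,\kappa^{-\lambda}$ for a constant $c>0$. Also $I_1(\kappa,t)\leq C\kappa^{-\lambda}T(t)$ for $t\leq1/2$ and $\kappa$ bounded above. By scaling, $I_\eps(\kappa,t)=\eps^{\lambda|a'|}I_1(\eps^{|a'|}\kappa,t)$. So $I_\eps$ satisfies the same limit relation, with the same constant, and the same bound.

Every entry of $b''-\lambda a''$ exceeds $-1$, so $\eta^{b''-\lambda a''}$ is integrable. Suppose first that $\Phi$ and $U$ do not depend on $\zeta$. Taking $\kappa=U\eta^{a''}$ and using dominated convergence, we obtain the formula of the lemma. It holds with the same limit when $\zeta$ is restricted to $[0,\eps]^k$.

In general, apply this special case with the constants $\max|\Phi|$ and $\min U$. It shows that the region $\zeta\notin[0,\eps]^k$ contributes $o(T(t))$. On the remaining region, $\Phi(\zeta,\eta)$ and $U(\zeta,\eta)$ differ from $\Phi(0,\eta)$ and $U(0,\eta)$ by quantities that tend to zero uniformly as $\eps\to0$. By linearity we may assume $\Phi>0$. The integrand then lies between two integrands of the special type, whose limits have the required common value as $\eps\to0$. The last assertion is clear from the formula.
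\end{proof}

{\small
\begin{thebibliography}{99}

\bibitem{asterisque} R.~Azencott et al., \emph{G\'eod\'esiques et diffusions en temps petit}, Ast\'erisque 84--85, Soc. Math. France, 1981.

\bibitem{bj} D.~Barilari and J.~Jendrej, \emph{Small time heat kernel asymptotics at the cut locus on surfaces of revolution}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire, 31 (2014), pp.~281--295.

\bibitem{besse} A.~L.~Besse, \emph{Manifolds all of whose geodesics are closed}, Springer, 1978.

\bibitem{bm} E.~Bierstone and P.~D.~Milman, \emph{Resolution of singularities in Denjoy--Carleman classes}, Selecta Math. (N.S.), 10 (2004), pp.~1--28.

\bibitem{gayral} L.~Gayral, M.~Sablik and S.~Taati, \emph{Characterisation of the set of ground states of uniformly chaotic finite-range lattice models}, preprint, 2023.

\bibitem{gluck-singer} H.~Gluck and D.~Singer, \emph{Scattering of geodesic fields, I}, Ann. of Math. (2), 108 (1978), pp.~347--372.

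\bibitem{gwozdz} M.~Gw\'o\'zd\'z, \emph{Entropic optimal transport need not select a zero-temperature limit}, arXiv:2607.16881.

\bibitem{hormander} L.~H\"ormander, \emph{The analysis of linear partial differential operators I}, 2nd ed., Springer, 1990.

\bibitem{hsu} P.~Hsu, \emph{Brownian bridges on Riemannian manifolds}, Probab. Theory Related Fields, 84 (1990), pp.~103--118.

\bibitem{hwang} C.-R.~Hwang, \emph{Laplace's method revisited: weak convergence of probability measures}, Ann. Probab., 8 (1980), pp.~1177--1182.

\bibitem{komatsu1} H.~Komatsu, \emph{The implicit function theorem for ultradifferentiable mappings}, Proc. Japan Acad. Ser. A, 55 (1979), pp.~69--72.

\bibitem{komatsu2} H.~Komatsu, \emph{Ultradifferentiability of solutions of ordinary differential equations}, Proc. Japan Acad. Ser. A, 56 (1980), pp.~137--142.

\bibitem{molchanov} S.~A.~Molchanov, \emph{Diffusion processes and Riemannian geometry}, Russian Math. Surveys, 30 (1975), pp.~1--63.

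\bibitem{moser} J.~Moser, \emph{On the volume elements on a manifold}, Trans. Amer. Math. Soc., 120 (1965), pp.~286--294.

\bibitem{neel} R.~Neel, \emph{The small-time asymptotics of the heat kernel at the cut locus}, Comm. Anal. Geom., 15 (2007), pp.~845--890.

\bibitem{neel-sacchelli} R.~W.~Neel and L.~Sacchelli, \emph{Uniform, localized asymptotics for sub-Riemannian heat kernels, their logarithmic derivatives, and associated diffusion bridges}, arXiv:2012.12888.

\bibitem{neel-stroock} R.~Neel and D.~Stroock, \emph{Analysis of the cut locus via the heat kernel}, in Surveys in Differential Geometry, vol.~IX, International Press, 2004, pp.~337--349.

\bibitem{vanenter} A.~C.~D.~van Enter and W.~M.~Ruszel, \emph{Chaotic temperature dependence at zero temperature}, J. Stat. Phys., 127 (2007), pp.~567--573.

\end{thebibliography}
}
\end{document}
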